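# Shorter generators for classical and quantized trace rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domokos and Lenagan proved that, for transcendental $q$, the quantized invariants of $m$ matrices of size $N$ are generated by quantum traces of words of length at most $N^2$. We lower this bound to
$$\min\Big\{\frac{m}{m+1}N^2,\ \ N^2-\big\lfloor\sqrt N+\tfrac12\big\rfloor\Big\}$$
and prove it for all but finitely many $q$. At $q=1$ this improves the bounds of Razmyslov and Goel for matrix invariants and for the Nagata–Higman index. We also determine exactly when quantum traces generate, and we prove finite generation and the classical Hilbert series for every $q$.

## 1. Known and new results

Let $N\ge2$ and $q\in\mathbb C^\times$. As in [DL], $A_q=A_q(N,m)$ is the braided tensor product of $m$ reflection equation algebras, with generic matrices $X(1),\dots,X(m)$. Write $R_q\subset A_q$ for the invariants and $T_q\subset M_N(A_q)$ for the trace ring. The quantum trace is $\operatorname{Tr}_q(F)=\sum_i q^{N+1-2i}F_{ii}$. For a word $w$ in the $X(i)$, let $|w|$ be its length and $|w|_i$ its degree in $X(i)$.

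**Previous results.** Domokos and Lenagan [DL] proved the following.

- For transcendental $q$, the $\operatorname{Tr}_q(w)$ with $|w|\le N^2$ generate $R_q$, and the words with $|w|\le N^2-1$ generate the $R_q$-module $T_q$ (Theorem 4.4). Moreover $T_q(2,2)\cong T_1(2,2)$ (Theorem 5.4).
- For $q$ not a root of unity, $R_q$ and $T_q$ have the classical Hilbert series (Theorem 4.2), and they are noetherian if $N=2$ (Theorem 5.9).

For the closely related quantum moduli algebras with generic $q$, Baseilhac, Faitg and Roche [BFR] proved noetherianity, finite generation and a skein description in every rank.

At $q=1$, the optimal degree bound uniform in $m$ is the Nagata–Higman index $d(N)$. This is the least $d$ such that $x^N=0$ implies $x_1\cdots x_d=0$ in characteristic zero [P, F]. Kuzmin [K] proved $d(N)\ge N(N+1)/2$ and conjectured equality. Razmyslov [R] proved $d(N)\le N^2$ in 1974.

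In November 2026, Goel [G] improved this to $N^2-2$ for $N\ge3$. I know of no better bound for general $N$, even for $m=2$. (I have not seen the expanded version mentioned in [G].)

**New results.** Put $s=\lfloor\sqrt N+\frac12\rfloor$.

**Theorem A.** There is a finite set $Z(N,m)$ of algebraic numbers, not containing $1$, such that the following hold for $q\notin Z(N,m)$.

1. $R_q$ is generated by the $\operatorname{Tr}_q(w)$ with
$$|w|\le N^2-s\qquad\text{and}\qquad |w|+|w|_i\le N^2\ \text{ for all } i.$$
In particular, $R_q$ is generated in degree at most $mN^2/(m+1)$.
2. $T_q$ is generated, as a left and as a right $R_q$-module, by the words with $|w|\le N^2-s-1$ and $|w|+|w|_i\le N^2-1$ for all $i$.

**Corollary B.** We have $d(N)\le N^2-s$. In characteristic zero, in an $m$-generated algebra satisfying $x^N=0$, every product of more than $m(N^2-1)/(m+1)$ elements is zero.

The bound $N^2-s$ equals Goel's for $3\le N\le6$ and is smaller for all $N\ge7$. For fixed $m$ the gain is a constant factor. For $m=2$ and $N=2,3,4$ we get $\lfloor 2N^2/3\rfloor=2,6,10$, which are the exact classical values (see [Dj]).

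At $q=1$ and $m\ge 2$, the inequality $|w|+|w|_i\le N^2-1$ is sharp for every $N$. Indeed, Kuzmin's word $yxyx^2\cdots yx^{N-1}$ is not a consequence of $x^N=0$ [K], and it attains equality.

**Theorem C.** Let $q\in\mathbb C^\times$ be arbitrary, and write $[j]_q=q^{j-1}+q^{j-3}+\dots+q^{1-j}$.

1. $R_q$ and $T_q$ have the classical multigraded Hilbert series.
2. $R_q$ is a finitely generated noetherian domain, and $T_q$ is a finite left and right $R_q$-module. The degrees of the generators are bounded independently of $q$.
3. The $\operatorname{Tr}_q(w)$ generate $R_q$ if and only if $[2]_q\cdots[N]_q\ne0$. In that case the words generate $T_q$ as a left and as a right $R_q$-module.
4. If $q^2\ne-1$, then $T_q(2,2)\cong T_1(2,2)$.

We do not settle Kuzmin's conjecture, and we do not determine $Z(N,m)$.

## 2. An exchange identity

In Sections 2 and 3 we take $q=1$. An invariant is *decomposable* if it is a sum of products of two invariants of positive degree.

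Let $D$ be a set with $d$ elements. To $\sigma\in\operatorname{Sym}(D)$ attach the product, over its cycles, of $\operatorname{tr}(x_ix_{\sigma(i)}x_{\sigma^2(i)}\cdots)$. By [P, R], this maps $\mathbb C\operatorname{Sym}(D)$ onto the multilinear invariants. The kernel is the sum of the blocks whose Young diagrams have more than $N$ rows. Call $f\in\mathbb C\operatorname{Sym}(D)$ decomposable if its image is.

We recall Razmyslov's argument [R, F]. The automorphism $\sigma\mapsto\operatorname{sgn}(\sigma)\sigma$ transposes diagrams, and it acts by a scalar on the span of the $d$-cycles. Hence the blocks with more than $N$ columns are decomposable. Therefore
$$\text{every block whose diagram does not fit in the } N\times N \text{ square is decomposable.}\tag{1}$$

So we may assume $d=N^2-r$ with $r\ge0$. Adjoin to $D$ a set $C$ of $r$ auxiliary points, and put $\Omega=D\sqcup C$. Let $\rho$ be the irreducible representation of $\operatorname{Sym}(\Omega)$ with square diagram. By the branching rule and (1), every element of $\mathbb C\operatorname{Sym}(D)\cap\ker\rho$ is decomposable.

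The square has a single removable box, of content $0$. The last Jucys–Murphy element therefore acts as zero, and by conjugation
$$\sum_{b\in\Omega\setminus\{a\}}\rho\big((a\,b)\big)=0\qquad\text{for every }a\in\Omega.\tag{2}$$
(Jucys–Murphy elements also appear in [G], for $r=1$.) Below, fixed points count as cycles.

**Lemma 1.** Let $f\in\mathbb C\operatorname{Sym}(D)$. Suppose $\rho(f)$ is a linear combination of operators $\rho(\sigma)$, where each $\sigma\in\operatorname{Sym}(\Omega)$ has at least $r+2$ cycles. Then $f$ is decomposable.

*Proof.* Let $\operatorname{Av}$ denote averaging over conjugation by $\operatorname{Sym}(C)$. It fixes $\rho(f)$. Let $Y$ be the span of the $\rho(\tau)$, where $\tau\in\operatorname{Sym}(D)$ has at least two cycles on $D$. If $\rho(f)\in Y$, then $f$ is decomposable. So it suffices to show that $\operatorname{Av}\rho(\sigma)\in Y$ whenever $\sigma$ has at least $r+2$ cycles.

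We use induction on the number of points of $C$ moved by $\sigma$. If there are none, then $\rho(\sigma)\in Y$.

Otherwise choose $c\in C$ with $a=\sigma(c)\ne c$, and put $\tau=(a\,c)\sigma$. Then $\tau$ fixes $c$, fixes every fixed point of $\sigma$, and has one more cycle than $\sigma$. By (2),
$$\sum_{b\ne a}\operatorname{Av}\rho\big((a\,b)\tau\big)=0.$$
Every $(a\,b)\tau$ has at least $r+2$ cycles. There are two kinds of terms.

- If $b\in C$ is fixed by $\tau$, then $(a\,b)\tau$ is conjugate to $\sigma$ under $\operatorname{Sym}(C)$. The term equals $\operatorname{Av}\rho(\sigma)$. This case includes $b=c$.
- For any other $b$, the permutation $(a\,b)\tau$ fixes $c$ and every point of $C$ fixed by $\sigma$. The term lies in $Y$ by induction.

Thus a positive multiple of $\operatorname{Av}\rho(\sigma)$ lies in $Y$. ∎

For a nonempty word $v$, let $E(v)$ be the sum of its $|v|$ cyclic rotations.

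**Proposition 2 (exchange identity).** Let $v_0,\dots,v_r$ be nonempty words, and let $u_0,\dots,u_r$ be words, not all empty. Suppose the total length of all these words is $N^2-r$. Then the following invariant is decomposable:
$$\sum_{g\in\operatorname{Sym}\{0,\dots,r\}}\operatorname{tr}\big(E(v_{g(0)})\,u_0\,E(v_{g(1)})\,u_1\cdots E(v_{g(r)})\,u_r\big).\tag{3}$$

*Proof.* We may assume that all letters are distinct, and we identify them with $D$. Let $\sigma\in\operatorname{Sym}(D)$ have the $r+2$ cycles $u=u_0\cdots u_r$ and $v_0,\dots,v_r$. Let $B$ be the set of letters of the $v_j$. For a letter $a$ of $u$, put
$$P_a=\sum_{b\in B}(a\,b),\qquad P'_a=\sum_{b\in\Omega\setminus(B\cup\{a\})}(a\,b).$$
Let $a_i$ be the first letter of $u_i\cdots u_ru_0\cdots u_{i-1}$, and set
$$f=P_{a_r}\cdots P_{a_0}\,\sigma\in\mathbb C\operatorname{Sym}(D).$$
By (2),
$$\rho(f)=(-1)^{r+1}\rho(P'_{a_r}\cdots P'_{a_0}\,\sigma).$$
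Each permutation on the right still has $v_0,\dots,v_r$ as cycles, and it has at least one further cycle. By Lemma 1, $f$ is decomposable.

A term $(a_r\,b_r)\cdots(a_0\,b_0)\sigma$ of $f$ is a $d$-cycle exactly when every transposition merges two cycles. This happens exactly when the $b_i$ lie in distinct words $v_j$. In that case $(a_i\,b_i)$ inserts the rotation of $v_j$ starting at $b_i$ immediately before $a_i$. So the $d$-cycles in $f$ contribute exactly (3). All other terms are decomposable. ∎

## 3. The classical degree bounds

**Proposition 3.** Suppose $\operatorname{tr}(w)$ is not decomposable, and put $r=N^2-|w|$. Then every letter occurs at most $r$ times in $w$, and $N\le r^2+r$.

*Proof.* Put $d=|w|$. By (1), $r\ge0$.

Suppose a letter $x$ occurs at least $r+1$ times. If $d>r+1$, apply Proposition 2 with all $v_j=x$. It shows that $(r+1)!\operatorname{tr}(w)$ is decomposable. If $d=r+1$, then $w=x^d$ with $d=(N^2+1)/2>N$, and $\operatorname{tr}(w)$ is decomposable by Cayley–Hamilton. This proves the first claim. In particular $r\ge1$.

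**Step 1: reduction to $r$ variables.** Put $n=d-1$. Consider the span of the traces $\operatorname{tr}(x_{g(1)}\cdots x_{g(n)}x_d)$, $g\in S_n$, modulo decomposables. This $S_n$-module is nonzero, since $\operatorname{tr}(w)$ is a specialization of $\operatorname{tr}(x_1\cdots x_d)$.

By Proposition 2, the module is killed by symmetrization over any $r+1$ variables. So its irreducible constituents have at most $r$ columns. Hence there are a partition $\{1,\dots,n\}=K_1\sqcup\dots\sqcup K_r$, possibly with empty parts, and a nonzero functional $\varphi$ on the module that is alternating in each $K_j$.

Let $\mathcal F=\mathbb C\langle\xi_1,\dots,\xi_r\rangle$, and put $\pi(x_i)=\xi_j$ for $i\in K_j$. Define a functional $\Psi$ on $\mathcal F$ by
$$\Psi\big(\pi(x_{g(1)}\cdots x_{g(n)})\big)=\operatorname{sgn}(g)\,\varphi\big(\operatorname{tr}(x_{g(1)}\cdots x_{g(n)}x_d)\big),$$
and by $\Psi=0$ on all other monomials. It is well defined because $\varphi$ is alternating in each $K_j$. It is nonzero and supported in degree $n$.

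**Step 2: three identities.** Let the $u_i$ be arbitrary words in $\mathcal F$.

(a) For $\omega=\xi_i\xi_j-\xi_j\xi_i$,
$$\Psi(u_0\,\omega\,u_1\,\omega\cdots u_r\,\omega\,u_{r+1})=0.$$
This is Proposition 2 with all $v_j$ of length two. Rotating such a block is an odd permutation of the letters, while exchanging two such blocks is even.

(b) For words $v_0,\dots,v_r$ of odd length,
$$\sum_g\operatorname{sgn}(g)\,\Psi\big(u_0E(v_{g(0)})u_1\cdots E(v_{g(r)})u_{r+1}\big)=0.$$
This is also Proposition 2. Now rotating a block is even, while exchanging two blocks is odd, whatever lies between them.

(c) $\Psi(u_0\,p\,u_1)=0$ if $p$ is the full symmetrization of a monomial of degree $2N$. This follows from the Amitsur–Levitzki identity.

**Step 3: counting commutators.** Let $J$ be the commutator ideal of $\mathcal F$, and let $c\ge0$ be maximal with $\Psi(J^c)\ne0$. There is an expression
$$\Psi(f_0\,\omega_1f_1\cdots\omega_cf_c)\ne0,\tag{4}$$
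where the $f_t$ are monomials and each $\omega_t$ is one of the $\binom r2$ commutators $[\xi_i,\xi_j]$, $i<j$.

By (a), each commutator occurs at most $r$ times, so
$$c\le r\binom r2.$$
Since $\Psi(J^{c+1})=0$, the value (4) depends only on the commutative images of the $f_t$. Then (c) gives $\deg f_t\le2N-1$ for all $t$.

**Step 4: few of the $f_t$ are long.** This step adapts the usual reduction by a sparse identity [KR]. With the $\omega_t$ fixed, choose (4) so that $\sum_t(\deg f_t)^2$ is maximal. We claim that at most $r$ of the $f_t$ have degree greater than $2r$.

Otherwise choose distinct indices with
$$\deg f_{t_0}\ge\dots\ge\deg f_{t_r}\ge2r+1.$$
Write $f_{t_i}=h_iv_i$ with $\deg v_i=2i+1$. The degrees of the $h_i$ are then strictly decreasing.

We have $E(v_i)\equiv(2i+1)v_i$ modulo $J$. So (b) expresses (4) as a signed sum of the values obtained by replacing each $h_iv_i$ by $h_iv_{g(i)}$, with $g\ne1$. By the strict rearrangement inequality, every such replacement increases $\sum_t(\deg f_t)^2$. All these values therefore vanish, contradicting (4).

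**Step 5: conclusion.** The $r$ largest degrees $\deg f_t$ are each at most $2N-1$. At most $c$ degrees remain, and each is at most $2r$. Hence
$$N^2-r-1=n\le 2c+r(2N-1)+2rc\le r(2N-1)+r^2(r^2-1).$$
This rearranges to $(N-r)^2\le r^4+1$. Since $r^4+1<(r^2+1)^2$, we get $N-r\le r^2$. ∎

**Proof of Theorem A for $q=1$, and of Corollary B.** From $N\le r^2+r<(r+\frac12)^2$ we get $r\ge s$. The indecomposable traces generate $R_1$, so Proposition 3 gives part 1.

Let $z$ be a new variable. If $\operatorname{tr}(wz)$ is decomposable, it equals $\sum_j f_j\operatorname{tr}(w_jz)$, where the $f_j\in R_1$ have positive degree. Nondegeneracy of the trace gives $w=\sum_j f_jw_j$. The words generate the module $T_1$ [P], so Proposition 3 applied to $wz$ gives part 2.

Finally, $\operatorname{tr}(wz)$ is decomposable exactly when $w=0$ is a consequence of $x^N=0$ [P, F]. This gives Corollary B. ∎

## 4. A basis for every $q$

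Here *modules* are finite-dimensional $\mathcal O_q(GL_N)$-comodules, and *invariants* are $\mathcal O_q(SL_N)$-coinvariants. Let $V$ be the natural module, $c$ the braiding, and $\mathcal O=\mathcal O_q(M_N)$. We use four standard facts, valid for all $q$.

**(Q1)** [M] As a graded vector space, $A_q=\mathcal O^{\otimes m}$. Its structure constants in the ordered monomial basis are specializations of fixed elements of $\mathbb Z[q^{\pm1}]$. For a polynomial module $U$, the matrix coefficient map $\iota_U:U^*\otimes U\to A_q(N,1)$ is a module map. Multiplication is given by
$$\iota_U\cdot\iota_{U'}=\iota_{U\otimes U'}\circ(c_{U^*\otimes U,\,U'^*}\otimes1).$$

**(Q2)** [D, Pa] The dual Weyl modules $\nabla(\lambda)$ have the classical characters. Call a module *good* if it is filtered by such modules. Tensor products of good modules are good. Taking invariants is exact on short exact sequences of good modules, and the dimension of the invariants is computed from the character as for $q=1$. If a good module has a highest weight $\nu$ of multiplicity one, it surjects onto $\nabla(\nu)$ with good kernel, and every map to $\nabla(\nu)$ is a multiple of this surjection.

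**(Q3)** [D, HZ] For a partition $\lambda$ with at most $N$ parts, $U_\lambda=\bigotimes_j\Lambda_q^{\lambda'_j}V$ and its dual are good. Let $\mathcal O_{\le\lambda}$ be the sum of the images of the $\iota_{U_\mu}$, over all $\mu$ with $|\mu|=|\lambda|$ and $\mu\le\lambda$ lexicographically. These spaces filter each homogeneous component of $\mathcal O$. With $\lambda^*=(-\lambda_N,\dots,-\lambda_1)$, the map $\iota_{U_\lambda}$ induces
$$\nabla(\lambda^*)\otimes\nabla(\lambda)\cong\mathcal O_{\le\lambda}/\mathcal O_{<\lambda}.$$

**(Q4)** [M, HZ] The rectangular quantum matrix algebra $\mathcal O_q(M_{n\times N})$ is the braided tensor product of its rows, taken from bottom to top. Each row is $\bigoplus_a\nabla((a))$. For the lexicographic order with $t_{11}>t_{12}>\dots>t_{21}>\cdots$, leading exponents add under multiplication, and the leading term of a minor is its diagonal. In $\mathcal O_q(M_N)$, the minors on initial sets of rows generate $\bigoplus_\nu\nabla(\nu)$.

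The next proof combines Donkin's method of good filtrations with leading monomials for tensor product algebras, as in [HTW].

**Proposition 4.** There is a finitely generated, multigraded, totally ordered commutative monoid $\Gamma$, independent of $q$, with the following property. For every $q$, the algebra $R_q$ has a multihomogeneous basis $(b_\gamma)_{\gamma\in\Gamma}$ such that
$$b_\gamma b_\delta\in\mathbb C^\times b_{\gamma+\delta}+\sum_{\epsilon<\gamma+\delta}\mathbb C\,b_\epsilon.\tag{5}$$
Each element of $\Gamma$ has finitely many predecessors.

*Proof.* Filter each multihomogeneous component of $A_q$ lexicographically by tuples of partitions $(\lambda^1,\dots,\lambda^m)$, using (Q3). The quotients are
$$\bigotimes_i\big(\nabla((\lambda^i)^*)\otimes\nabla(\lambda^i)\big).\tag{6}$$
The filtration is multiplicative by (Q1), since $U_\lambda\otimes U_\mu\cong U_{\lambda+\mu}$. By (Q2), $\operatorname{gr}R_q$ is the algebra of invariants of $\operatorname{gr}A_q$.

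Twist $\nabla((\lambda^i)^*)$ by $\det_q^{|\lambda^i|}$. Then (6) becomes $\bigotimes_{k=1}^{2m}\nabla(\nu^k)$, where
$$\nu^{2i-1}_j=|\lambda^i|-\lambda^i_{N+1-j},\qquad \nu^{2i}=\lambda^i.\tag{7}$$
Embed this module in $\mathcal O_q(M_{2mN\times N})$, placing $\nabla(\nu^k)$ in the $k$-th block of $N$ rows from the bottom.

These embeddings respect the product of any two pieces (6), up to a nonzero scalar. Indeed, in both algebras one braids each factor of the second piece past the later factors of the first, and then applies surjections
$$\nabla(\nu)\otimes\nabla(\nu')\to\nabla(\nu+\nu').$$
These surjections are unique up to scalars by (Q2), which also absorbs the crossing $c_{U^*,U'^*}$ in (Q1). The determinant twists contribute only powers of $q$.

Let $\Gamma$ be the set of nonnegative integer $2mN\times N$ matrices $(a_{ij})$ satisfying three conditions.

1. The row sums in the blocks have the form (7).
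2. For consecutive rows $i,i+1$ in one block and all $p$, we have $\sum_{j\le p}a_{i+1,j}\le\sum_{j<p}a_{ij}$.
3. All column sums are equal, and $\sum_{i\le p}a_{i,j+1}\le\sum_{i<p}a_{ij}$ for all $p$ and all $j<N$.

These conditions define a rational polyhedral cone. So $\Gamma$ is finitely generated, by Gordan's lemma.

Within one block, the products of initial minors indexed by semistandard tableaux have distinct leading exponents, all satisfying condition 2. By dimension they form a basis of $\nabla(\nu^k)$.

Likewise, the products of maximal minors indexed by rectangular semistandard tableaux have distinct leading exponents, all satisfying condition 3. By the dimension count in (Q2), they form a basis of the invariants of $\mathcal O_q(M_{2mN\times N})$.

Hence the leading exponent of every nonzero invariant in (6) lies in $\Gamma$. By the Littlewood–Richardson rule and (Q2), the number of elements of $\Gamma$ with row sums (7) equals the dimension of the invariants in (6). So every element of $\Gamma$ occurs as a leading exponent.

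For each $\gamma$, lift an invariant with leading exponent $\gamma$ to $b_\gamma\in R_q$. Order $\Gamma$ by total degree, then by multidegree, then by $(\lambda^i)$, then by exponent. This gives (5). ∎

**Proof of Theorem C, parts 1 and 2.** Proposition 4 shows that the Hilbert series of $R_q$ is independent of $q$ and that $R_q$ is a domain. It also shows that $R_q$ is generated by the $b_\gamma$ with $\gamma$ in a finite generating set of $\Gamma$. The graded algebra associated with the order on $\Gamma$ is generated by finitely many elements that commute up to nonzero scalars. It is therefore noetherian, and so is $R_q$.

For $T_q$, adjoin a matrix $X(0)$ before the others. The map
$$F\longmapsto\operatorname{Tr}_q(X(0)F)\tag{8}$$
embeds $T_q(N,m)$ in the part of $R_q(N,m+1)$ that is linear in $X(0)$.

Put $W=V^*\otimes V$. The source of (8) is the space of comodule maps $W\to A_q$ [DL, Remark 4.3], and the target is the space of invariants in $W\otimes A_q$. Since $W\cong W^*$, they have equal dimensions in each multidegree. So (8) is bijective.

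Invariants braid trivially, so $R_q(N,m)$ commutes with the entries of $X(0)$. Thus (8) is a bimodule isomorphism. Now apply Proposition 4 with $m+1$ matrices. It gives the Hilbert series of $T_q$. The generators of the monoid that have degree one in $X(0)$ give left and right module generators. ∎

**Proof of Theorem A.** Let $\Delta$ be the degree bound from Theorem C(2), which does not depend on $q$.

In each multidegree of total degree at most $\Delta$, Section 3 provides a basis of $R_1$ made of products of the listed traces. Form the same ordered products of quantum traces. By (Q1), their coordinates are integer Laurent polynomials in $q$. Some maximal minor of the coordinate matrix is nonzero at $q=1$. Away from the roots of this minor the products are independent, and so they form a basis by Theorem C(1).

Do the same for $T_q$, multiplying the listed words by products of traces on the left, and separately on the right. Only finitely many minors are involved. Take $Z(N,m)$ to be the set of their roots. ∎

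## 5. When quantum traces generate

**Proof of Theorem C(3): sufficiency.** Assume $[2]_q\cdots[N]_q\ne0$. Fix a multidegree $\alpha$ of total degree $d$.

By (Q2) and (Q3), every invariant of (6) lifts to an invariant of $\bigotimes_i(U_{\lambda^i}^*\otimes U_{\lambda^i})$. By our assumption, $\Lambda_q^jV$ is a direct summand of $V^{\otimes j}$ for $j\le N$. Put $U_i=V^{\otimes\alpha_i}$ and $\iota=\bigotimes_i\iota_{U_i}$. Induction along the filtration shows that $\iota$ maps the invariants of $\bigotimes_i(U_i^*\otimes U_i)$ onto $(R_q)_\alpha$.

For every $q$, the module endomorphisms of $V^{\otimes d}$ are spanned by braids [DPS]. So these invariants are spanned by framed oriented tangles with $2d$ endpoints on a line. The endpoints form $m$ blocks, and the $i$-th block consists of $\alpha_i$ nested pairs $(V^*,V)$. Each arc joins a $V$-end to a $V^*$-end, so a tangle determines a permutation $\sigma$ of the pairs.

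Call a tangle *layered* if it has no closed components and its arcs are unknotted and lie in disjoint ranges of depth. Any choice of one layered tangle for each $\sigma$ gives a spanning set. This is the standard descending-diagram argument (compare [Pr]). Crossing changes turn any diagram into a scalar multiple of the chosen tangle. By the relation $c-c^{-1}=q-q^{-1}$, the error terms have fewer crossings.

It therefore suffices to find, for each $\sigma$, a layered tangle whose image under $\iota$ is a product of quantum traces.

List the cycles of $\sigma$ in any order. Start each cycle at the pair containing its leftmost endpoint. This numbers the pairs $1,\dots,d$ and spells out words $w_1,\dots,w_k$. To compute $\operatorname{Tr}_q(w_1)\cdots\operatorname{Tr}_q(w_k)$, place the pairs side by side in this order and join them without crossings as $\sigma$ prescribes. Then apply $\iota_V$ to each pair and multiply.

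By (Q1) and the definition of the braided tensor product, this multiplication is a braid that moves the pairs into their blocks, followed by $\iota$. In this braid, pair $t$ passes over pair $t'$ whenever they cross and $t<t'$. The two legs of one pair never cross.

The map $\iota_U$ is unchanged by composition with $(g^*)^{-1}\otimes g$, for any module automorphism $g$ of $U$. Take for $g$ braids with the same over-and-under rule. We may then assume that every pair arrives at its prescribed place in its block.

Draw the legs of pair $t$ as straight segments, with the $V^*$-leg at depth $t-\frac13$ and the $V$-leg at depth $t+\frac13$. An arc from pair $t$ to pair $t+1$ now lies at depths in $[t+\frac13,t+\frac23]$.

The remaining arc of a cycle joins its last $V$-leg to its first $V^*$-leg. The latter leg is leftmost in its cycle at both ends, so it crosses no leg of that cycle. It can therefore be moved to the depth of the last $V$-leg. The arcs now occupy disjoint ranges of depth, and each has at most one self-crossing. So the tangle is layered, and the quantum traces generate $R_q$.

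For $T_q$, apply this argument to the image of (8). The cycle through $X(0)$ starts with $X(0)$, and we may list it first or last. This shows that the words generate $T_q$ on the right and on the left.

**Necessity.** Let $\ell\le N$ be minimal with $[\ell]_q=0$. Work in multidegree $(\ell,0,\dots,0)$, and restrict $\mathcal O$ to diagonal matrices $\operatorname{diag}(z_1,\dots,z_N)$.

Invariants of $U^*\otimes U$ correspond to module endomorphisms $h$ of $U$. After rescaling the $z_i$, their images under $\iota_U$ restrict to
$$\sum_\mu z^\mu\operatorname{tr}(h\mid U^{\mu}),$$
where the $U^\mu$ are the weight spaces.

Products of quantum traces come from $U=V^{\otimes\ell}$, with $h$ in the Hecke algebra $H_\ell$. Their restrictions depend only on the values of the irreducible characters at $h$. The simple $H_\ell$-modules are indexed by the $\ell$-regular partitions of $\ell$ [DJ], and there are $p(\ell)-1$ of these. So the restrictions span a space of dimension at most $p(\ell)-1$.

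On the other hand, take $U=U_\lambda$ and $h=1$ for each $\lambda\vdash\ell$. This gives the $p(\ell)$ products $e_{\lambda'}(z)$ of elementary symmetric polynomials, which are independent because $\ell\le N$. So the quantum traces do not generate $R_q$. ∎

**Proof of Theorem C(4).** We use the elements $X,Y,A,B,C,D,E$ of [DL, Theorem 5.2]. The relations listed there have Laurent polynomial coefficients and hold for transcendental $q$. By (Q1) they hold for every $q$.

Put $S=\mathbb C[A,B,C,D,E]$. The relations show that $M=S+SX+SY+SXY$ is an algebra. So $M$ contains every word, and $S$ contains every quantum trace.

If $q^2\ne-1$, part 3 gives $R_q=S$ and $T_q=M$. By part 1, $S$ is a polynomial ring on its five generators and $I,X,Y,XY$ is an $S$-basis of $M$. The listed relations are therefore complete. The proof of [DL, Theorem 5.4] uses only this presentation and the Hilbert series, so it applies unchanged. ∎
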